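# Exact Convergence Rates and Optimal Liquidity in Prediction Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast the prices of a cost-function-based prediction market approach equilibrium. We work in the model of Dudík, Lahaie, Rogers and Vaughan, who placed the rate between two bounds that can be arbitrarily far apart. For every liquidity and almost all trader beliefs, we show that the mean squared convergence error after $t$ trades is asymptotic to a positive multiple of $\gamma^t$, where $\gamma$ is an explicit eigenvalue. This holds whether traders trade all securities at once or one at a time, and the second case confirms a conjecture of those authors. We also prove matching finite-time bounds, which give the optimal liquidity and the number of trades needed for a given accuracy, including the leading constant. As a consequence, independently priced securities asymptotically need at least as many trades as the logarithmic market scoring rule and at most twice as many. Both factors are best possible.

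## 1 Introduction

A prediction market forecasts an event by letting people bet on it. To forecast which of five candidates will win a race, an operator can list five securities, each paying one dollar if its candidate wins, and read the prices as probabilities. When an automated market maker sets the prices, the operator must choose a *cost function* and a *liquidity parameter* $b$ [1, 9].

Dudík, Lahaie, Rogers and Vaughan [6] showed that these choices affect two parts of the forecast error. The *market-maker bias* is the displacement of the equilibrium caused by the market maker, and it grows with $b$. The *convergence error* is the distance of current prices from that equilibrium, and it decays slowly when $b$ is small. They found the leading term of the bias exactly. For the convergence error they obtained upper and lower bounds, valid for small $b$ and after an unspecified number of trades. These leave open which liquidity is best and which of the two standard cost functions is more accurate.

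This paper gives an exact description of the convergence error and uses it to answer both questions. Our contributions are as follows.

1. We find the exact convergence rate for every $b>0$ and almost all beliefs, under both trader dynamics of [6]. An exceptional null set of beliefs cannot be avoided.
2. We compute the rate up to $O(b^2)$ as $b\to0$. For all-securities dynamics this closes the gap in the main convergence theorem of [6]. For single-security dynamics it doubles their guarantee and supplies a matching lower bound, as they conjectured.
3. We prove matching bounds that hold from the first trade on, uniformly over small $b$. It follows that accuracy $\varepsilon$ takes $(c+o(1))\,\varepsilon^{-1}\log(1/\varepsilon)$ trades at the best liquidity, for an explicit $c$.
4. We show that independent markets (IND) need between one and two times as many trades as the logarithmic market scoring rule (LMSR), for arbitrary risk aversions. The range in [6] was from one half to two, for equal risk aversions.

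The trader model is due to Abernethy et al. [2], and the view of trading as randomized block-coordinate descent to Frongillo and Reid [8]. Later work identifies limiting prices for more general utilities [12] and adapts liquidity online for a different objective [11]. For *linear* random iterations, it is well known that a second-moment operator governs the mean squared error [3, 5]. Entezari and Banerjee [7] study this operator through Perron–Frobenius theory and improve the per-step bound by a factor of up to two, a gain that also appears for the symmetric quadratics of Lee and Wright [10]. Market dynamics are nonlinear and begin far from equilibrium, so these results do not say which rate a market attains. Showing that it attains the slowest one is the main work here. Our finite-time analysis combines a centering idea from [6] with the ODE method [4], and our null-set arguments adapt the usual proof of the stable manifold theorem.

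## 2 Preliminaries

We write $M^+$ for the pseudoinverse of $M$, and $\lambda_{\min}(M)$, $\lambda_{\max}(M)$ for its smallest and largest positive eigenvalues.

**Market makers.** There are finitely many outcomes $\omega$ and $K$ securities with payoffs $\phi(\omega)\in\mathbb R^K$. No security has a constant payoff. Let $T(\theta)=\log\sum_\omega e^{\phi(\omega)\cdot\theta}$. A market maker that has sold the bundle $s$ charges according to $C_b(s)=bC(s/b)$ and quotes the prices $\nabla C_b(s)$.

For a convex function $f$, let $\mathcal G_f$ be the span of the differences of its gradients. As in [6], $f$ is *convex$^+$* if it has continuous third derivatives and its Hessian has range $\mathcal G_f$ everywhere. Then $f$ is linear along $\mathcal G_f^\perp$, and $\nabla f$ maps $\mathcal G_f$ diffeomorphically onto a relatively open set. So the Hessian is a function $H_f(\mu)$ of the gradient $\mu$. The function $T$ is convex$^+$ and analytic.

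As in [6], we assume that $C$ is convex$^+$, has bounded loss, and can quote every price $\nabla T(\theta)$. Hence $\mathcal G_T\subseteq\mathcal G_C$. Let $g_C(\theta)\in\mathcal G_C$ be the point with $\nabla C(g_C(\theta))=\nabla T(\theta)$. The map $g_C$ is twice continuously differentiable. We write $P_T$ for the orthogonal projection on $\mathcal G_T$.

**Example 2.1.** A *complete market* has one security per outcome, paying one if that outcome occurs and zero otherwise. LMSR is the cost $C=T$, with $H_C(\mu)=\operatorname{diag}(\mu)-\mu\mu^\top$. IND is the cost $\sum_k\log(1+e^{s_k})$, with $H_C(\mu)=\operatorname{diag}(\mu_k(1-\mu_k))$.

**Traders.** There are $N\ge2$ traders with exponential utilities, risk aversions $a_i>0$, and beliefs with natural parameters $\tilde\theta_i\in\mathbb R^K$. "Almost all beliefs" refers to Lebesgue measure on $\mathbb R^{NK}$. For holdings $r=(r_1,\dots,r_N)$ and $s=\sum_ir_i$, define the potential
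$$F(r)=\sum_i a_i^{-1}T(\tilde\theta_i-a_ir_i)+C_b(s).$$
Its partial gradients are $\nabla_iF=\mu_0-\mu_i$, where $\mu_0=\nabla C_b(s)$ and $\mu_i=\nabla T(\tilde\theta_i-a_ir_i)$.

Trading starts at $r^0=0$. In each round a uniformly random *block* $\alpha=(i,\beta)\in\mathcal A$ is drawn, and trader $i$ makes her best trade in the securities $\beta$. This minimizes $F$ over the block [6, 8]. Under *all-securities dynamics* (ASD), $\beta$ contains every security and $|\mathcal A|=N$. Under *single-security dynamics* (SSD), $\beta$ is a single security and $|\mathcal A|=NK$. The market price after $t$ rounds is $\mu^t=\mu_0(r^t)$.

**Equilibria and bias.** Let $\bar a=N/\sum_ia_i^{-1}$ and $\bar\theta=(\bar a/N)\sum_i\tilde\theta_i/a_i$. We use the following facts from [6, Sections 4 and 5]. The market-clearing price is $\bar\mu=\nabla T(\bar\theta)$. The potential attains its minimum $F^\star$, and there $\mu_0,\dots,\mu_N$ all equal the equilibrium price $\mu^\star$. With $H_T=H_T(\bar\mu)$ and $H_C=H_C(\bar\mu)$, the bias is
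$$\|\mu^\star-\bar\mu\|=(\bar a/N)B_C\,b+O(b^2),\qquad B_C:=\|H_T\,g_C(\bar\theta)\|.\tag{1}$$
Write $\mu^\star=\nabla T(\theta^\star)$ with $\theta^\star\in\mathcal G_T$. Dividing the conditions $P_T(\tilde\theta_i-a_ir_i^\star)=\theta^\star$ by $a_i$ and summing gives
$$\theta^\star+b(\bar a/N)P_T\,g_C(\theta^\star)=P_T\bar\theta.\tag{2}$$

## 3 The Exact Convergence Rate

Let $D=\operatorname{diag}(a_i)$ and $P=I_N-\mathbf 1\mathbf 1^\top/N$. The potential and all prices are constant along
$$\mathcal N=\{r:\ r_i\in\mathcal G_T^\perp\text{ for all }i,\ \textstyle\sum_ir_i\in\mathcal G_C^\perp\}.$$
We therefore work in $\mathcal E=\mathbb R^{NK}/\mathcal N$, with the inner product given by the Hessian at equilibrium,
$$H^\star=D\otimes H_T(\mu^\star)+b^{-1}\mathbf 1\mathbf 1^\top\otimes H_C(\mu^\star).$$
Let $\mathcal E_\alpha$ be the image of block $\alpha$ in $\mathcal E$, let $Q_\alpha$ be the orthogonal projection on it, and let $\Pi_\alpha=I-Q_\alpha$. For self-adjoint operators $Y$ on $\mathcal E$, set
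$$\mathcal L(Y)=\frac1{|\mathcal A|}\sum_\alpha\Pi_\alpha Y\Pi_\alpha,\qquad \gamma:=\lambda_{\max}(\mathcal L).$$

**Theorem 3.1 (Exact Rate).** *Under ASD or SSD, and for every $b>0$, we have $0<\gamma<1$, and the limits*
$$\lim_{t\to\infty}\gamma^{-t}\big(\mathbb E F(r^t)-F^\star\big),\qquad \lim_{t\to\infty}\gamma^{-t}\,\mathbb E\|\mu^t-\mu^\star\|^2$$
*exist and are finite for all beliefs. Both are positive for almost all beliefs. Under SSD in a complete market, both are positive unless the market starts at equilibrium.*

The expectations are unconditional, so they account for the time spent far from equilibrium. All proofs are in the appendix.

We next evaluate $\gamma$ for small $b$. Let $\Delta=H_C$ under ASD, and let $\Delta$ be the diagonal part of $H_C$ under SSD. Define
$$\lambda:=\lambda_{\min}\big(H_T^{1/2}\Delta^+H_T^{1/2}\big),\qquad \ell:=\lambda_{\min}(PDP)\,\lambda .$$

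**Theorem 3.2 (Rate at Low Liquidity).** *Under ASD or SSD, $\gamma=1-2b\ell/|\mathcal A|+O(b^2)$ as $b\to0$.*

For ASD, [6, Theorem 6.2] places the coefficient of $2b/N$ between $\ell$ and the same product formed with $\lambda_{\max}$. The ratio of the two is unbounded, and we now see that $\ell$ is the true value. For SSD, [6, Appendix D] proves only the upper bound $1-b\ell/|\mathcal A|+O(b^2)$, and conjectures that the factor two can be recovered and that the rate is $1-\Theta(b)$. Theorems 3.1 and 3.2 establish both. They also explain why LMSR and IND behave alike in the SSD experiments of [6]: the two costs have the same $\Delta$.

With equal risk aversions, the ASD rate has a closed form at every liquidity.

**Proposition 3.3.** *Consider ASD with all $a_i=a$. Let $\lambda^\star$ be $\lambda$ evaluated at $\mu^\star$ instead of $\bar\mu$, and let $p=ab\lambda^\star/(1+ab\lambda^\star)$. Then $\gamma$ is the larger root of*
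$$\big(\gamma-(1-2/N)p^2\big)\,(N\gamma-N+1)=(1-p)^2\gamma .$$

For LMSR we have $\lambda^\star=1$, so this rate does not depend on the beliefs.

## 4 Optimal Liquidity

The best liquidity shrinks as the number of trades grows. To find it, we need bounds whose constants do not depend on $b$. In this section we consider either ASD with any cost, or SSD in a complete market with LMSR or IND.

**Theorem 4.1 (Finite-Time Bounds).** *For all beliefs there are $b_0,L>0$ such that for all $0<b\le b_0$ and $t\ge1$,*
$$\mathbb E\|\mu^t-\mu^\star\|^2\le L\exp\big\{-(2b\ell/|\mathcal A|-Lb^2)\,t\big\}.$$
*For almost all beliefs, $b_0$ and $L$ can be chosen so that also*
$$\mathbb E\|\mu^t-\mu^\star\|^2\ge L^{-1}\exp\big\{-(2b\ell/|\mathcal A|+Lb^2)\,t\big\}.$$

**Example 4.2 (Exceptional beliefs).** Consider IND under ASD with $K=3$. Suppose $\tilde\theta_{i,2}=\tilde\theta_{i,3}$ for all $i$, and $\bar\mu=(1-2p,p,p)$ with $p<1/3$. The matrix $H_T^{1/2}\Delta^+H_T^{1/2}$ has trace $3$. Its positive eigenvalues are $1/(1-p)$, in the direction $(0,1,-1)$, and the larger value $3-1/(1-p)$. Trading preserves the symmetry between outcomes 2 and 3, so the proof of the upper bound applies with the larger eigenvalue in place of $\lambda$. For small $b$ the error is then $o(\gamma^t)$. Hence "almost all" cannot be replaced by "all" in Theorem 3.1 or 4.1, even for markets that start away from equilibrium.

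Let $n_C(\varepsilon)$ be the least $n\ge1$ for which some $b>0$ gives $\mathbb E\|\mu^t-\bar\mu\|^2\le\varepsilon^2$ for all $t\ge n$. This error combines the bias and the convergence error.

**Theorem 4.3 (Optimal Liquidity).** *For almost all beliefs, as $\varepsilon\to0$,*
$$n_C(\varepsilon)=(1+o(1))\,\frac{|\mathcal A|}{N}\cdot\frac{\bar aB_C}{\ell}\cdot\frac{\log(1/\varepsilon)}{\varepsilon},$$
*and this is attained with $b=(1+o(1))\,N\varepsilon/(\bar aB_C)$.*

Under ASD with equal risk aversions, the constant is $B_C/\lambda$. Given $\bar\mu$, it depends neither on the number of traders nor on their risk aversion.

## 5 Comparing Cost Functions

Consider a complete market with non-uniform $\bar\mu$. Let $\eta=B_{\rm IND}/B_{\rm LMSR}$, and let $\lambda_{\rm IND}$ be the value of $\lambda$ for IND, which is the same under both dynamics.

**Theorem 5.1 (LMSR Dominates IND).** *For arbitrary risk aversions and almost all beliefs,*
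$$\lim_{\varepsilon\to0}\frac{n_{\rm IND}(\varepsilon)}{n_{\rm LMSR}(\varepsilon)}=\begin{cases}\eta/\lambda_{\rm IND}&\text{under ASD,}\\ \eta&\text{under SSD.}\end{cases}$$
*If $K=2$, then $\lambda_{\rm IND}=\eta=2$. If $K\ge3$, then $1<\lambda_{\rm IND}<\eta<2$, and $\eta/\lambda_{\rm IND}$ takes every value in $(1,2)$ as $\bar\mu$ varies.*

Under ASD, IND converges faster than LMSR at the same liquidity. With three or more outcomes, its larger bias always outweighs this gain. So LMSR is strictly better even when every trader holds coherent beliefs.

LMSR is also optimal in a wider class.

**Proposition 5.2.** *Let $C$ be invariant under permutations of the securities, and let $\underline\lambda$ be the infimum over $\bar\mu$ of its ASD constant $\lambda$. Then $B_C\ge\underline\lambda\,B_{\rm LMSR}$ at every $\bar\mu$.*

To match the first-order rate of LMSR at liquidity $b$ without knowing $\bar\mu$, such a cost needs liquidity at least $b/\underline\lambda$. Its first-order bias is then at least that of LMSR at every $\bar\mu$.

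## 6 Conclusion

In the exponential trader model, the convergence error can be described as precisely as the bias. Together they determine the best liquidity and rank LMSR above IND. One case remains open. Under SSD we have the exact rate for every convex$^+$ cost, but we prove bounds uniform in $b$ only for LMSR and IND. For other costs, the drift of the traders' positions can depend nonlinearly on the fluctuating market price, and our centering argument does not remove that dependence.

## Appendix A: Proofs for Section 3

Throughout the appendices, $c$ and $L$ are positive constants that may change from line to line.

### A.1 Supporting Lemmas

Fix $b$, place the origin of $\mathcal E$ at the equilibrium, and let $V=F-F^\star$. Then $V$ has a positive definite Hessian everywhere, $\nabla^2V(0)=I$, and its sublevel sets are compact. Let $\Psi_\alpha(x)$ minimize $V$ on $x+\mathcal E_\alpha$. By the implicit function theorem, $\Psi_\alpha$ is twice continuously differentiable, with derivative $\Pi_\alpha$ at its fixed point $0$.

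Fix a sublevel set $\mathcal K$ containing the starting point and a neighborhood of $0$. It is invariant under the dynamics. On $\mathcal K$ we have $c\|x\|^2\le V(x)\le L\|x\|^2$ and
$$\|\Psi_\alpha x-\Psi_\alpha y-\Pi_\alpha(x-y)\|\le L(\|x\|+\|y\|)\|x-y\|.\tag{3}$$

Write $[i,u]\in\mathcal E$ for the allocation giving $u$ to trader $i$ and nothing to the others. It is zero exactly when $u\in\mathcal G_C^\perp$. For $i\ne j$,
$$\langle[i,u],[j,u']\rangle=u^\top H_C(\mu^\star)u'/b,\qquad [i,u]=[j,u']\ \Rightarrow\ u\in\mathcal G_T^\perp.\tag{4}$$

Operators carry the trace inner product and the norm $\|\cdot\|_F$. Since $\mathcal L$ is an average of orthogonal projections, it is positive semidefinite with norm $\gamma$. So $(\mathcal L/\gamma)^t$ converges to the orthogonal projection $\mathcal P$ on the top eigenspace.

Let $X=\mathcal P(I)$. As $\mathcal L$ preserves the semidefinite order, so does $\mathcal P$. Thus $X\succeq0$, and $X\ne0$, since otherwise $\mathcal P$ would vanish. If $Y\succeq0$ and $\mathcal LY=\gamma Y$, then every $\Pi_\alpha$ preserves $\ker Y$. Hence
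$$\text{every }Q_\alpha\text{ preserves the range of }Y.\tag{5}$$

Let $\pi$ be the largest fraction of $\mathcal A$ occupied by a family of blocks that does not span $\mathcal E$.

**Lemma A.1.** $\pi<\gamma<1$.

*Proof.* If $\mathcal LY=Y$, then $\Pi_\alpha Y\Pi_\alpha=Y$ for all $\alpha$. So $Y$ kills every $\mathcal E_\alpha$ and is zero. Thus $\gamma<1$.

Let the family $\mathcal S$ attain $\pi$, and let $v$ be a unit vector orthogonal to its blocks. Testing $\mathcal L$ on $vv^*$ gives $\gamma\ge|\mathcal A|^{-1}\sum_\alpha\|\Pi_\alpha v\|^4\ge\pi$. Equality forces $v\in\mathcal E_\alpha$ for every $\alpha\notin\mathcal S$.

Suppose equality holds. Take $(i,\beta)\notin\mathcal S$ and write $v=[i,u]$ with $u$ supported on $\beta$. By (4), $v$ is not orthogonal to $[j,u]$ for $j\ne i$. So $(j,\beta)\notin\mathcal S$ for all $j$, and (4) then gives $u\in\mathcal G_T^\perp$. Under SSD this means that a security has a constant payoff, which we excluded. Under ASD the family $\mathcal S$ is empty. This contradicts its maximality, because by (4) a single block does not span $\mathcal E$. ∎

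**Lemma A.2.** *For some $\gamma_1<\gamma$, the iterates from any $x\in\mathcal K$ satisfy $\|x_t\|\le L\|x\|$ surely, and $\|x_t\|\le Le^{-ct}\|x\|$ except with probability $\gamma_1^t$.*

*Proof.* The first bound holds because $V$ never increases. On $\mathcal K$, smoothness gives $V(x)-V(\Psi_\alpha x)\ge c\|Q_\alpha\nabla V(x)\|^2$, and strong convexity gives $\|\nabla V(x)\|^2\ge cV(x)$. So every spanning family contains a *good* block, meaning one with $V(\Psi_\alpha x)\le(1-c)V(x)$. The blocks that are not good therefore have probability at most $\pi$.

Let $G_t$ count the good steps. For $\vartheta\in(0,1)$ we get $\mathbb E\vartheta^{G_t}\le(\pi+\vartheta)^t$, and hence $\Pr\{G_t\le\delta t\}\le(\vartheta^{-\delta}(\pi+\vartheta))^t$. By Lemma A.1, we can choose $\vartheta$ and then $\delta>0$ so that the base is below $\gamma$. ∎

**Lemma A.3.** *Let $x,y\in\mathcal K$, where either $y=0$ or both points are sufficiently close to $0$. Run both with the same blocks and let $d_t=x_t-y_t$. Then $\gamma^{-t}\mathbb E[d_td_t^*]$ converges to some $S\succeq0$ with $\mathcal LS=\gamma S$, and*
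$$|\operatorname{tr}S-\langle d_0,Xd_0\rangle|\le L(\|x\|+\|y\|)\|d_0\|^2 .$$
*Moreover, $e_t:=\mathbb E[(\|x_t\|+\|y_t\|)\|d_t\|^2]=o(\gamma^t)$.*

*Proof.* Let $\varrho=\|x\|+\|y\|$, and fix $\kappa>1$ with $\kappa\gamma_1<\gamma$. Then $\|d_t\|^2\le L\kappa^t\|d_0\|^2$ surely. This follows from Lemma A.2 if $y=0$, and from $\|d_{t+1}\|\le(1+L\varrho)\|d_t\|$ if $\varrho$ is small.

Let $S_t=\mathbb E[d_td_t^*]$. By (3), $S_{t+1}=\mathcal LS_t+R_t$ with $\|R_t\|_F\le Le_t$. By Lemma A.2,
$$e_t\le L\varrho\,\big(e^{-ct}\|S_t\|_F+(\kappa\gamma_1)^t\|d_0\|^2\big).$$
So $s_t=\gamma^{-t}\|S_t\|_F$ satisfies $s_{t+1}\le(1+Le^{-ct})s_t+L(\kappa\gamma_1/\gamma)^t\|d_0\|^2$, and thus $s_t\le L\|d_0\|^2$. It follows that $\sum_t\gamma^{-t}e_t\le L\varrho\|d_0\|^2$, and
$$\gamma^{-t}S_t\to S=\mathcal P\Big(S_0+\sum_j\gamma^{-j-1}R_j\Big).$$
Finally, $\operatorname{tr}\mathcal P(S_0)=\operatorname{tr}(XS_0)=\langle d_0,Xd_0\rangle$. ∎

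Call a point *reachable* from $x$ if some finite sequence of blocks leads to it.

**Lemma A.4.** *If a family of blocks spans $W$, the minimizer of $V$ on $x+W$ is a limit of points reachable from $x$.*

*Proof.* Take the closure of the set reached using this family. It is compact and invariant under the family. No block of the family improves a minimizer of $V$ on this set, so there $\nabla V\perp W$. ∎

### A.2 Proof of Theorem 3.1

**Existence of the limits.** Apply Lemma A.3 with $y=0$ and define $h(x)=\lim\gamma^{-t}\mathbb E\|x_t\|^2=\operatorname{tr}S$. We have $V(x)=\frac12\|x\|^2+O(\|x\|^3)$ and $\mu_0(x)=\mu^\star+\Lambda x+O(\|x\|^2)$, where $\Lambda[i,u]=H_C(\mu^\star)u/b$. So the two limits exist and equal $h/2$ and $\operatorname{tr}(\Lambda S\Lambda^*)$.

If $S\neq0$, then by (5) its range contains a nonzero vector of some $\mathcal E_\alpha$, and $\Lambda$ does not vanish on such vectors. So both limits are positive whenever $h>0$ at the starting point.

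Conditioning on the first block gives $\gamma h=|\mathcal A|^{-1}\sum_\alpha h\circ\Psi_\alpha$. It therefore suffices to find one reachable point with $h>0$. We also note that
$$h(x)\ge\langle x,Xx\rangle-L\|x\|^3\quad\text{on }\mathcal K.\tag{6}$$

**Positivity under ASD.** Replacing each $\tilde\theta_i$ by $\tilde\theta_i-a_i\rho_i$, where $\sum_i\rho_i=0$, is the same as starting from the allocation $\rho$. So the beliefs with a given $\bar\theta$ map affinely onto an affine space $\mathcal I\subset\mathcal E$ of starting points. Its direction is a complement of each $\mathcal E_i$. The limits are measurable in the beliefs, so by Fubini's theorem it suffices to show that $\{h=0\}$ is null in $\mathcal I$.

The image of $\Psi_j$ is the manifold $\Sigma_j=\{Q_j\nabla V=0\}$. Its tangent space at any point is the orthogonal complement of $\mathcal E_j$ under the Hessian at that point. By the first identity in (4), applied to that Hessian, the tangent space meets each $\mathcal E_i$ only in $0$. All $\mathcal E_i$ have dimension $\dim\mathcal G_C$, so it is a complement of each of them. The derivative of $\Psi_i$ has kernel $\mathcal E_i$. Hence every nonempty sequence of blocks ending in $i$ defines a local diffeomorphism $\mathcal I\to\Sigma_i$.

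Since $\mathcal LX=\gamma X\ne0$, there are $i$ and $v\in\mathcal E_i^\perp$ with $\langle v,Xv\rangle>0$. Parametrize $\Sigma_i$ by $\Psi_i:\mathcal E_i^\perp\to\Sigma_i$. Let $w$ and $w+\tau v$ be distinct points of a small ball around $0$ in $\mathcal E_i^\perp$, with images $y$ and $x$. By (3), $x-y=\tau(v+o(1))$ as the ball shrinks. For a small enough ball, Lemma A.3 gives
$$0<\operatorname{tr}S\le2h(x)+2h(y).$$
So within the ball, $h\circ\Psi_i$ vanishes at most once on each line parallel to $v$. Thus $\{h=0\}$ is null in a neighborhood of $0$ in $\Sigma_i$.

By Lemma A.4, each point of $\mathcal I$ is sent into this neighborhood by some sequence ending in $i$. Zeros of $h$ are sent to zeros of $h$. So the zeros in $\mathcal I$ lie in countably many preimages of a null set under local diffeomorphisms, and they form a null set.

**Positivity under SSD.** Let $U\ne0$ be the range of $X$, and write $x_U$ for the orthogonal projection of $x$ on $U$. Each $Q_\alpha$ has rank one, so by (5) each $[i,e_k]$ lies in $U$ or in $U^\perp$. By (4), which case occurs depends only on $k$. Let $J\ne\emptyset$ be the set of $k$ with $[i,e_k]\in U$. The blocks in $J$ span $U$, and the others span $U^\perp$.

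For $k\in J$ and $l\notin J$, orthogonality between blocks of different traders gives $H_C(\mu^\star)_{kl}=0$. Orthogonality between blocks of one trader then gives $H_T(\mu^\star)_{kl}=0$.

Almost all beliefs satisfy two conditions:

- (i) Every entry of $\nabla^2T$ that vanishes at $\theta^\star$ vanishes identically.
- (ii) Traders 1 and 2 initially disagree on the expected payoff of each security.

Both follow from the analyticity of $T$. For (i) we also use that, by (2), $P_T\bar\theta$ is a continuously differentiable function of $\theta^\star$, so null sets of $\theta^\star$ give null sets of beliefs.

Under (i), $\partial_kT$ depends only on the coordinates in $J$ when $k\in J$. Therefore
$$x_U=0\ \Rightarrow\ \mu_{j,k}(x)=\mu^\star_k\quad\text{for all traders }j\text{ and all }k\in J.\tag{7}$$
With (ii), the starting point has $x_U\ne0$. In a complete market no entry of $\nabla^2T$ vanishes, so (i) always holds and $U=\mathcal E$. There $x_U\ne0$ whenever the market starts away from equilibrium. It remains to show that (7) and $x_U\neq0$ imply $h>0$.

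Let $\mathcal R$ be the set of reachable points $y$ with $y_U\ne0$, and let $x$ minimize $V$ on its closure. We claim that $x=0$.

Suppose a block $\alpha$ moves $x$. For $y\in\mathcal R$ near $x$ we have $V(\Psi_\alpha y)<V(x)$, so $(\Psi_\alpha y)_U=0$. Hence $\mathcal E_\alpha\subseteq U$ and $(\Psi_\alpha x)_U=0$. This makes $x_U=x-\Psi_\alpha x$ a nonzero element of $\mathcal E_\alpha$.

If $x\ne0$, some block $(i,k)$ moves $x$, to a point $x'$. Take $j\ne i$. By optimality of the trade and (7),
$$\mu_{0,k}(x')=\mu_{i,k}(x')=\mu_k^\star=\mu_{j,k}(x')=\mu_{j,k}(x).$$
The trade changed $\mu_{0,k}$, because $\partial_k^2C>0$. So $\mu_{0,k}(x)\ne\mu_{j,k}(x)$, and the block $(j,k)$ also moves $x$. Then $x_U$ lies in both $\mathcal E_{(i,k)}$ and $\mathcal E_{(j,k)}$, which contradicts (4). This proves the claim.

Now choose $y\in\mathcal R$ close to $0$, and let $z$ minimize $V$ on $y+U^\perp$. Then $z_U=y_U\ne0$, and $V(z)\le V(y_U)$ gives $\|z\|\le L\|y_U\|$. At $z$, the right side of (6) is at least $c\|y_U\|^2-L\|y_U\|^3>0$. By Lemma A.4 and continuity, it is also positive at a reachable point. ∎

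### A.3 Proof of Theorem 3.2

Here the constants do not depend on $b$. Let $M=|\mathcal A|^{-1}\sum_\alpha Q_\alpha$, and let $m$ be its smallest eigenvalue.

**The spectrum of $M$.** Let $\mathcal D$ be the block-diagonal part of $H^\star$. The eigenvalues of $|\mathcal A|M$ are the positive eigenvalues of $(H^\star)^{1/2}\mathcal D^+(H^\star)^{1/2}$, that is, the positive generalized eigenvalues of the pair $(H^\star,\mathcal D)$.

We have $\mu^\star=\bar\mu+O(b)$ and $H_T\preceq LH_C$, and both Hessians are locally Lipschitz with constant ranges. So, in the semidefinite order and up to factors $1\pm O(b)$, the matrix $bH^\star$ equals $\mathbf 1\mathbf 1^\top\otimes H_C+bD\otimes H_T$, and $b\mathcal D$ equals $I\otimes\Delta$. By the min-max principle, the eigenvalues of $|\mathcal A|M$ are, up to such factors, the positive eigenvalues of
$$Z=\mathbf 1\mathbf 1^\top\otimes\hat H_C+bD\otimes\hat H_T,\qquad\text{where }\hat H:=(\Delta^+)^{1/2}H(\Delta^+)^{1/2}.$$

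The first term of $Z$ has kernel $(\mathbf 1^\perp\otimes\mathbb R^K)\oplus(\mathbf 1\otimes\ker\hat H_C)$. Since $\ker\hat H_C\subseteq\ker\hat H_T$, the compression of $D\otimes\hat H_T$ to this kernel is $(PDP\otimes\hat H_T)\oplus0$. By first-order perturbation theory, each eigenvalue of $Z$ is either at least $c$ or of the form $b\nu+O(b^2)$, with $\nu$ an eigenvalue of the compression. Both terms of $Z$ are positive semidefinite, so the values $\nu=0$ correspond exactly to $\ker Z$.

The least positive $\nu$ is $\lambda_{\min}(PDP)\lambda_{\min}(\hat H_T)=\ell$. Thus $m=b\ell/|\mathcal A|+O(b^2)$, and every eigenvalue of $M$ is either $O(b)$ or at least $c$.

**From $M$ to $\mathcal L$.** For self-adjoint $Y$ with $\|Y\|_F=1$,
$$1-\operatorname{tr}(Y\mathcal LY)=2\operatorname{tr}(MY^2)-\mathbb E_\alpha\|Q_\alpha YQ_\alpha\|_F^2.\tag{8}$$
Taking $Y=vv^*$ with $Mv=mv$ gives $\gamma\ge1-2m$.

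For the converse, let $R$ project on the eigenvectors of $M$ with eigenvalue $O(b)$, and let $R'=I-R$. Put $Y_1=RYR$, $Y_2=R'YR$ and $Y_3=R'YR'$. Then
$$\operatorname{tr}(MY^2)\ge m\|Y_1\|_F^2+c\|Y_2\|_F^2+\operatorname{tr}(MY_3^2).$$
Also $\|Q_\alpha R\|^2=\|RQ_\alpha R\|\le|\mathcal A|\,\|RMR\|=O(b)$, so
$$\|Q_\alpha YQ_\alpha\|_F\le O(b)\|Y_1\|_F+O(\sqrt b)\|Y_2\|_F+\|Q_\alpha Y_3\|_F .$$
Square this using $(x+y)^2\le3x^2+\frac32y^2$, and note that $\mathbb E_\alpha\|Q_\alpha Y_3\|_F^2=\operatorname{tr}(MY_3^2)\ge c\|Y_3\|_F^2$. Then (8) is at least
$$(2m-O(b^2))\|Y_1\|_F^2+(2c-O(b))\|Y_2\|_F^2+\tfrac c2\|Y_3\|_F^2.$$
Since $\|Y_1\|_F^2+2\|Y_2\|_F^2+\|Y_3\|_F^2=1$, this is at least $2m-O(b^2)$ for small $b$. ∎

### A.4 Proof of Proposition 3.3

The number $\gamma$ is the largest growth rate of $\mathbb E\|x_t\|^2$ for the linear process $x_{t+1}=\Pi_\alpha x_t$. Let $y_i=-aP_T(r_i-r_i^\star)$, and after the first step let $y_0$ be the value of $y_j$ for the last trader $j$. Let $G=P_TH_C(\mu^\star)^+H_T(\mu^\star)$, acting on $\mathcal G_T$. In the linear process, $\sum_{i\ge1}y_i=-abGy_0$, and a trade by $i$ solves $y_i'=y_i-abG(y_i'-y_0)$.

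The map $G$ is diagonalizable, with positive eigenvalues of which the least is $\lambda^\star$. Consider the coordinate of an eigenvalue $\nu$, and put $p=ab\nu/(1+ab\nu)$. A trade sets $y_0'=y_i'=py_0+(1-p)y_i$. So $A=\mathbb Ey_0^2$ and $B=\mathbb E\sum_{i\ge1}y_i^2$ satisfy
$$A'=(1-2/N)p^2A+(1-p)^2B/N,\qquad B'=(1-1/N)B+A'.$$
The growth rate of this nonnegative recursion is the larger root of the stated quadratic, and it exceeds $1-1/N$.

Rewrite the quadratic as $N\gamma-N+1=(1-p)^2/(1-\kappa p^2)$, where $\kappa=(1-2/N)/\gamma<1$. The left side increases in $\gamma$. The right side is nonincreasing in $\gamma$ and decreasing in $p$. So the root is largest for $\nu=\lambda^\star$. ∎

## Appendix B: Proofs for Section 4

### B.1 Proof of Theorem 4.1

The constants now depend on the beliefs but not on $t$ or $b$, and $b$ is sufficiently small. Let $\delta=b/|\mathcal A|$.

**Step 1: Coordinates.** Put $\theta_i=P_T(\tilde\theta_i-a_ir_i)$, $y_i=\theta_i-\theta^\star$, and $z=(s-s^\star)/b$ modulo $\mathcal G_C^\perp$. Then $\sum_iy_i/a_i+bP_Tz=0$. The centered variables $u_i=y_i+a_ibP_Tz/N$ therefore lie in
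$$\mathcal U=\{u\in\mathcal G_T^N:\textstyle\sum_iu_i/a_i=0\},$$
which we give the norm $\|u\|^2=\sum_iu_i^\top H_Tu_i/a_i$. We have $\|u\|\le L\|y\|$ and $\|u-y\|\le Lb\|z\|$.

In terms of Bregman divergences,
$$V=F-F^\star=\sum_ia_i^{-1}d_T(\theta_i,\theta^\star)+b\,d_C(s/b,s^\star/b).$$
Since $V$ never increases and $\theta^\star=P_T\bar\theta+O(b)$, the $\theta_i$ stay bounded and $\|y\|^2\le LV\le L$.

**Step 2: The form of a trade.** Let $P_\beta$ be the coordinate projection on $\beta$. A trade in block $(i,\beta)$ buys $b(z'-z)$ and makes $\mu_0$ and $\mu_i$ agree on $\beta$. In each of our three cases this reads
$$z'=\Phi_\beta(z)+P_\beta\big(g(\theta_i')-g(\theta^\star)\big),\tag{9}$$
where $\Phi_\beta$ *does not depend on $i$*:

- Under ASD, $g=g_C$ and $\Phi_\beta=0$.
- Under SSD with IND, $g_k=\log\frac{\partial_kT}{1-\partial_kT}$, and $\Phi_k$ sets $z_k$ to zero.
- Under SSD with LMSR, $g$ is the same, and $\Phi_k$ replaces $z_k$ by $\log\sum_{l\ne k}\frac{\mu_l^\star}{1-\mu^\star_k}e^{z_l}$.

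In every case $g$ has derivative $\Delta^+H_T$ at $\bar\theta$, and $\|\Phi_\beta z\|\le L\|z\|$. Combining (9) with $y_i'=y_i-a_ibP_T(z'-z)$ gives
$$\|z'-z\|\le L(\|u\|+\|z\|),\qquad y_i'=u_i+O(b)(\|u\|+\|z\|).\tag{10}$$

The trade changes $u_j$ by $-a_jb(\mathbb 1\{j=i\}-1/N)P_T(z'-z)$. When we average over $i$, the term $\Phi_\beta(z)-z$ cancels. Since $g$ has continuous second derivatives, one step satisfies
$$\mathbb E[u'-u]=\delta f(u)+O(b^2)(\|u\|+\|z\|),\qquad\|u'-u\|\le Lb(\|u\|+\|z\|),\tag{11}$$
where
$$f_j(u)=-a_jP_T\Big(g(\bar\theta+u_j)-\frac1N\sum_ig(\bar\theta+u_i)\Big).$$
Write $f(u)=-Au+\nu(u)$, where $A=DP\otimes P_T\Delta^+H_T$ and $\nu(u)=O(\|u\|^2)$. On $\mathcal U$, the map $A$ is self-adjoint with smallest eigenvalue $\ell$.

**Step 3: The market state forgets quickly.** There is a Lipschitz function $\zeta$, with $c\|z\|\le\zeta(z)\le L\|z\|$, such that $\mathbb E_\beta\,\zeta(\Phi_\beta z)^2\le(1-c)\zeta(z)^2$. In the first two cases, take $\zeta(z)=\|z\|$.

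For LMSR, let $\operatorname{osc}z=\max_kz_k-\min_kz_k$. Each $\Phi_k$ is monotone, fixes $0$ and commutes with adding constants, so it is nonexpansive for $\operatorname{osc}$. Let $k_0$ be a largest coordinate of $z$, and update each other coordinate once. The maximum does not change. By Jensen's inequality, every updated coordinate is at least $\min z+\mu^\star_{k_0}\operatorname{osc}z$. So $K-1$ random updates shrink $\mathbb E\operatorname{osc}^2$ by a factor $1-c$. For independent uniform indices $k_1,k_2,\dots$, the function
$$\zeta(z)^2=\sum_{j=0}^{K-2}\mathbb E\operatorname{osc}(\Phi_{k_j}\cdots\Phi_{k_1}z)^2$$
then has the required property, by telescoping.

Together with (9) and (10), this gives
$$\mathbb E\,\zeta(z')^2\le(1-c)\zeta(z)^2+L\|u\|^2.\tag{12}$$

**Step 4: Global progress.** Let $\Gamma$ be the Euclidean norm of $\nabla F$. A gradient step of size $cb$ in the best block lowers $V$ by at least $cb\Gamma^2$, because $\nabla^2F\preceq(L/b)I$ along the step. Indeed, $T$, LMSR and IND have bounded Hessians, and under ASD both $z$ and $\Gamma$ stay bounded by (9).

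We claim that $V\le L\Gamma^2$. This is clear if $\Gamma$ exceeds a small constant. Otherwise $\mu_0$ is close to $\mu_1$, which stays in a compact set of gradients of $C$. So $z$ is bounded and $V\ge c(\|y\|^2+b\|z\|^2)$. By convexity,
$$V\le\Gamma\operatorname{dist}(r,r^\star+\mathcal N)\le L\Gamma(\|y\|+b\|z\|)\le L\Gamma\sqrt V,$$
which proves the claim.

So each round multiplies $V$ by at most $1-cb$ with probability at least $1/|\mathcal A|$. By a Chernoff bound, $V\le Le^{-cbt}$ at time $t$, except with probability $e^{-ct}$. Hence
$$\mathbb E\|u_t\|^3\le Le^{-cbt}\,\mathbb E\|u_t\|^2+Le^{-ct}.\tag{13}$$

**Step 5: The upper bound.** Split $u=u_{\rm s}+u_{\rm f}$, where $u_{\rm s}$ is the component in the $\ell$-eigenspace of $A$. For a large constant $\kappa$, define
$$p=\|u\|^2+\kappa b^2\zeta^2,\qquad q=\|u_{\rm s}\|^2-\|u_{\rm f}\|^2-\kappa b^2\zeta^2 .$$
By (11), for each component $v\in\{u_{\rm s},u_{\rm f}\}$,
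$$\mathbb E\|v'\|^2=\|v\|^2-2\delta\langle v,Av\rangle+O(b)\|u\|^3+O(b^2)(\|u\|^2+\zeta^2).$$
For large $\kappa$, the contraction in (12) absorbs the errors $O(b^2)\zeta^2$. For $q$, the gap between $\ell$ and the next eigenvalue of $A$ absorbs the errors $O(b^2)\|u_{\rm f}\|^2$. With $\rho_\pm=1-2\delta\ell\pm L_1b^2$ for a suitable constant $L_1$, we obtain
$$\mathbb Ep'\le\rho_+p+Lb\|u\|^3,\qquad\mathbb Eq'\ge\rho_-q-Lb\|u\|^3.\tag{14}$$

By (13), $\mathbb Ep_{t+1}\le(\rho_++Lbe^{-cbt})\mathbb Ep_t+Lbe^{-ct}$. The sums $\sum_tbe^{-cbt}$ and $\sum_te^{-ct}\rho_+^{-t}$ are bounded uniformly in $b$, so $\mathbb Ep_t\le L\rho_+^t$. Then (12) gives $\mathbb E\zeta_t^2\le L\rho_+^t$. Since $\|\mu^t-\mu^\star\|\le L\|z_t\|$, the upper bound follows.

**Step 6: The limiting flow.** Let $\xi$ solve $\dot\xi=f(\xi)$ with $\xi_i(0)=P_T(\tilde\theta_i-\bar\theta)$. By (11), $u_t$ is an Euler scheme for this equation with step $\delta$, and $u_0\to\xi(0)$ as $b\to0$. It is perturbed by martingale differences of $L^2$-norm $O(b)$ and remainders of $L^2$-norm $O(b^2)$. It stays in a fixed ball, so we may treat $f$ as globally Lipschitz. For each fixed $\tau$, Gronwall's inequality gives
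$$\max_{t\le\lceil\tau/\delta\rceil}\mathbb E\|u_t-\xi(\delta t)\|^2\to0\quad\text{as }b\to0.\tag{15}$$
Step 5 then yields $\|\xi(\tau)\|\le Le^{-\ell\tau}$. By variation of constants,
$$e^{\ell\tau}\xi(\tau)\to\psi(\xi(0)):=\xi(0)_{\rm s}+\int_0^\infty e^{\ell\sigma}\nu(\xi(\sigma))_{\rm s}\,d\sigma .$$

For fixed $\bar\theta$, the beliefs map affinely onto the starting points $\xi(0)\in\mathcal U$. We claim that $\{\psi=0\}$ is null in $\mathcal U$.

Near $0$ we have $\|\nu(u)-\nu(\hat u)\|\le L(\|u\|+\|\hat u\|)\|u-\hat u\|$. Solutions starting at points $u,\hat u$ of a small ball around $0$ therefore decay at rate at least $\ell/2$. By Gronwall's inequality, their distance at time $\tau$ is at most $Le^{-\ell\tau}\|u-\hat u\|$. Thus
$$\|\psi(u)-\psi(\hat u)-(u-\hat u)_{\rm s}\|\le L(\|u\|+\|\hat u\|)\|u-\hat u\|.$$
In a small enough ball, $\psi$ therefore vanishes at most once on each line parallel to a fixed $\ell$-eigenvector, and its zeros there are null. Every solution lies in this ball at some integer time. The flow maps are local diffeomorphisms and send zeros of $\psi$ to zeros of $\psi$, which proves the claim. By Fubini's theorem, $\psi(\xi(0))\ne0$ for almost all beliefs.

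**Step 7: The lower bound.** Assume $\psi:=\psi(\xi(0))\ne0$. By (13) and Step 5, $\mathbb E\|u_t\|^3\le Le^{-cbt}\rho_-^t$. Summing (14), for all $t\ge t_0$ we get
$$\rho_-^{-t}\,\mathbb Eq_t\ge\rho_-^{-t_0}\,\mathbb Eq_{t_0}-Le^{-cbt_0}.$$
Take $t_0=\lceil\tau/\delta\rceil$. By (15), as $b\to0$ the right side tends to
$$e^{2\ell\tau}\big(\|\xi_{\rm s}(\tau)\|^2-\|\xi_{\rm f}(\tau)\|^2\big)-Le^{-c\tau}.$$
Fix $\tau$ so large that this exceeds $\|\psi\|^2/2$. Then $\mathbb Eq_t\ge c\rho_-^t$ for $t\ge t_0$ and small $b$. For $t\le t_0$, (15) gives $\mathbb E\|u_t\|^2\ge c$, because $\xi$ never vanishes. In both ranges,
$$\mathbb E\big[\|u_t\|^2-\kappa b^2\zeta_t^2\big]\ge c\rho_-^t .$$

After a trade in $(i,\beta)$, the market price agrees with $\nabla T(\theta_i')$ on $\beta$. Averaging over blocks and using (10),
$$\mathbb E\big[\|\mu^{t+1}-\mu^\star\|^2\bigm|r^t\big]\ge c\|u_t\|^2-Lb^2\zeta_t^2.$$
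These last two constants do not depend on $\kappa$, so we may assume $\kappa\ge L/c$. The lower bound follows. ∎

### B.2 Proof of Theorem 4.3

The map $P_Tg_C$ is a local diffeomorphism of $\mathcal G_T$, so $B_C\ne0$ for almost all beliefs. Take such beliefs, for which both bounds of Theorem 4.1 also hold. Let $\sigma=\bar aB_C/N$.

Fix $\vartheta\in(0,1)$ and set $b=(1-\vartheta)\varepsilon/\sigma$. By (1), the bias is at most $(1-\vartheta/2)\varepsilon$ for small $\varepsilon$. By Theorem 4.1, the root mean squared convergence error is at most $\vartheta\varepsilon/2$ once $t\ge(1+o(1))|\mathcal A|\log(1/\varepsilon)/(b\ell)$. Letting $\vartheta\to0$ slowly gives the upper bound and the stated liquidity.

Conversely, suppose that $b$ and $n$ achieve accuracy $\varepsilon$. Letting $t\to\infty$ shows that the bias is at most $\varepsilon$. Hence $\theta^\star\to P_T\bar\theta$ as $\varepsilon\to0$. Since $P_Tg_C(\bar\theta)\ne0$, equation (2) forces $b\to0$, and then (1) gives $b\le(1+o(1))\varepsilon/\sigma$. At time $n$, the root mean squared convergence error is at most $2\varepsilon$. So Theorem 4.1 gives $n\ge(1-o(1))|\mathcal A|\log(1/\varepsilon)/(b\ell)$. ∎

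## Appendix C: Proofs for Section 5

Write $\mu=\bar\mu$ and $H=H_T$, and order the outcomes so that $\mu_1\ge\dots\ge\mu_K$. The following lemma is essentially in [6, Appendix C]. We include a short proof.

**Lemma C.1.** *If $0\le v_k-v_{k+1}\le w_k-w_{k+1}$ for all $k<K$, then $\|Hv\|\le\|Hw\|$. The inequality is strict if some pair of increments differs.*

*Proof.* Let $o_k$ be the indicator vector of the first $k$ coordinates, and let $m_k=o_k\cdot\mu$. Modulo $\mathbf 1$, we have $v=\sum_{k<K}(v_k-v_{k+1})o_k$. Also $Ho_k\ne0$. So it suffices to show that $Ho_k\cdot Ho_l\ge0$ for $k\le l$. This product equals
$$(1-m_l)\Big[(1-m_k)\sum_{j\le k}\mu_j^2-m_k\sum_{k<j\le l}\mu_j^2\Big]+m_km_l\sum_{j>l}\mu_j^2 .$$
The bracket is nonnegative, since $\sum_{j\le k}\mu_j^2\ge\mu_km_k$ and $\sum_{j>k}\mu_j^2\le\mu_k(1-m_k)$. ∎

### C.1 Proof of Theorem 5.1

Under ASD, LMSR has $\lambda=1$. Under SSD, both costs have $\lambda=\lambda_{\rm IND}$. So the two limits follow from Theorem 4.3.

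Let $d_k=\mu_k(1-\mu_k)$ and $\Delta=\operatorname{diag}(d_k)$. Then $\lambda_{\rm IND}$ is the second smallest eigenvalue of $\Delta^{-1/2}H\Delta^{-1/2}$, the smallest being zero. This matrix is $\operatorname{diag}(1/(1-\mu_k))$ minus a positive semidefinite matrix of rank one. By interlacing, $\lambda_{\rm IND}\ge1/(1-\mu_K)>1$.

Next, $\lambda_{\rm IND}$ is the minimum of $v^\top Hv/v^\top\Delta v$ over nonzero $v$ with $v^\top\Delta\mathbf 1=0$. Let $p=\mu_k$ and $q=\mu_{k+1}$. The test vector $v=e_k/d_k-e_{k+1}/d_{k+1}$ gives
$$\lambda_{\rm IND}\le1+\frac{2pq}{d_k+d_{k+1}}\le1+\sqrt{\frac{pq}{(1-p)(1-q)}}.\tag{16}$$

We have $B_{\rm LMSR}=\|Hv\|$ and $B_{\rm IND}=\|Hw\|$, where $v_k=\log\mu_k$ and $w_k=\log\frac{\mu_k}{1-\mu_k}$. If $p=q$, both increments at $k$ are zero. If $p>q$, put $x=\frac12\log\frac pq$ and $y=\frac12\log\frac{1-q}{1-p}$. Then
$$\frac{w_k-w_{k+1}}{v_k-v_{k+1}}=1+\frac yx,\qquad \frac{\sinh y}{\sinh x}=\sqrt{\frac{pq}{(1-p)(1-q)}}.$$

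If $K=2$, then $y=x$, so $\eta=2$. Also $\lambda_{\rm IND}=\operatorname{tr}(\Delta^{-1}H)=2$.

If $K\ge3$, then $p+q<1$, so $0<y<x$. Strict convexity of $\sinh$ on $[0,\infty)$ gives $\sinh y/\sinh x<y/x<1$. By (16), every ratio of nonzero increments lies strictly between $\lambda_{\rm IND}$ and $2$. Lemma C.1 now gives $\lambda_{\rm IND}<\eta<2$.

It remains to find the range of $\eta/\lambda_{\rm IND}$ for $K\ge3$. By Cauchy's mean value theorem, each ratio of increments is at most $1/(1-\mu_1)$. So $\eta/\lambda_{\rm IND}\le(1-\mu_K)/(1-\mu_1)$, which tends to $1$ as $\mu$ tends to the uniform distribution.

Now let $\mu\to(\frac23,\frac13,0,\dots,0)$. Since $\mu_k\log\mu_k\to0$ for $k\ge3$, the ratio $\eta$ tends to its two-outcome value $2$. By (16) with $k=2$, we have $\lambda_{\rm IND}\to1$. The non-uniform points of the open simplex form a connected set, so every value in $(1,2)$ occurs. ∎

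### C.2 Proof of Proposition 5.2

On the open simplex, let $\chi(\mu)=g_C(\log\mu)-\underline\lambda\log\mu$. Its derivative along $\mathcal G_T$ has quadratic form $H_C(\mu)^+-\underline\lambda H_T(\mu)^+$, which is nonnegative on $\mathcal G_T$ by the definition of $\underline\lambda$. So $\chi$ is a monotone map. It also commutes with permutations of the coordinates.

Comparing $\mu$ with the vector obtained by swapping coordinates $k$ and $k+1$ gives $\chi_k\ge\chi_{k+1}$, with equality when $\mu_k=\mu_{k+1}$. Lemma C.1 with $v=\underline\lambda\log\mu$ and $w=g_C(\log\mu)$ then gives $B_C\ge\underline\lambda B_{\rm LMSR}$. ∎
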